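\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}

\title[The genus inequality for division rings of differential operators]{A short proof of the genus inequality for division rings of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth irreducible projective curves over an algebraically closed field $k$ of characteristic zero, and let $D(X)$ and $D(Y)$ be their division rings of differential operators. Bell, Ingalls and Ramkumar proved that if $D(X)$ embeds in $D(Y)$ over $k$, then the genus of $X$ is at most that of $Y$. We give a short and elementary proof, based on $p\times p$ matrices in characteristic $p$. It shows moreover that there is a surjective morphism from $Y$ to $X$.
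\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, regular differentials remain regular and nonzero when they are pulled back along a dominant rational map of smooth projective varieties. They therefore obstruct embeddings of function fields. The basic case is that of curves, where an inclusion $F\subseteq K$ of function fields forces $g(F)\le g(K)$, with $g$ denoting the genus \cite[IV, \S2]{Hart}.

In noncommutative geometry the function fields are replaced by division rings, and obstructions are harder to find. Artin \cite{Art} proposed a list of the division rings that arise from noncommutative surfaces. One family on this list is obtained as follows. Given the function field $K$ of a curve and a nonzero derivation $\delta$ of $K$, form the ring $K[x;\delta]$ with relations $xa-ax=\delta(a)$ for $a\in K$, and take its quotient division ring $K(x;\delta)$. This is also the quotient division ring of the ring of differential operators on an affine model of the curve. Bell and Smoktunowicz \cite[Conjecture 4.1]{BSm} conjectured that the genus obstructs embeddings between these division rings, and Bell, Ingalls and Ramkumar \cite[Theorem 1.1]{BIR} confirmed this. We give a simpler proof of their theorem, with a stronger conclusion. As in \cite{BIR}, derivations and embeddings are linear over the base field.

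\begin{thm}\label{thm: main}
Let $F$ and $K$ be function fields of curves over an algebraically closed field $k$ of characteristic zero, with nonzero derivations $\mu$ and $\delta$ respectively. Suppose that $F(t;\mu)$ embeds in $K(x;\delta)$. Then $F$ embeds in $K$. In particular, $g(F)\le g(K)$.
\end{thm}

The only earlier proof that we know is the one in \cite{BIR}. It constructs arithmetic models of both curves whose fibres have the correct genera, and reduces the embedding modulo a prime. Gelfand--Kirillov dimension is used to show that the reduced map is injective, and PI degree to show that it carries centre into centre. The centres are then computed, and the argument ends with a study of dominant maps between ruled surfaces in positive characteristic.

We also reduce modulo a prime, but we need none of these steps, because we do not compare genera in characteristic $p$. We show only that, when $g(F)>0$, every nonzero element of $F$ has degree zero in $x$. Taking leading coefficients then embeds $F$ in $K$. To see why the degree vanishes, suppose that $s\in F$ has nonzero degree, and arrange that $[t,s]=1$. Any finitely many elements of $K(x;\delta)$ can be represented by $p\times p$ matrices over a rational function field of characteristic $p$. The relation $[t,s]=1$ forces the $p$-th powers of the matrices coming from $F$ to be scalars. These scalars parametrize a reduction of the curve by a line, and a regular differential shows that this is impossible.

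Several ingredients are borrowed. Reduction modulo $p$ after inverting only monic operators is the strategy of \cite{BIR}, and the Ore property of monic operators goes back to Resco, Small and Stafford \cite{RSS}. Studying a homomorphism through central $p$-th powers is also the method of Tsuchimoto \cite{Ts} and of Belov-Kanel and Kontsevich \cite{BK} for Weyl algebras. Lemma \ref{lem: series} is a form of Eisenstein's theorem on algebraic power series \cite{Eis}, and Lemma \ref{lem: scalar} is a classical trace argument. We prove all of the lemmas in full.

Theorem \ref{thm: main} is proved in \S2, and \S3 contains some remarks on its consequences.

\section{Proof of Theorem \ref{thm: main}}

We keep the notation of the theorem. Our first lemma places finitely many elements of $K$ in a ring that can be reduced modulo a prime.

\begin{lem}\label{lem: series}
Suppose that $\delta(w)=1$ for some $w\in K$, and let $\Sigma$ be a finite set of nonzero elements of $K$. Then there are an embedding $K\subseteq k((z))$, under which $\delta$ is the restriction of $d/dz$, and a finitely generated subring $A$ of $k$ such that each element of $\Sigma$ is a unit of $A[[z]]$.
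\end{lem}

\begin{proof}
The extension $K/k(w)$ is finite and separable. So for each $a\in\Sigma$ there is $G_a\in k[U,V]$ with $G_a(w,a)=0$ and $h_a:=(\partial G_a/\partial V)(w,a)\ne0$. Choose a point $q$ on the smooth projective curve of $K$ at which $z=w-w(q)$ is a local parameter and the functions $a$ and $h_a$ have no zero or pole. Only finitely many points are excluded. Expansion at $q$ embeds $K$ in $k((z))$, and $\delta$ agrees with $d/dz$ on $k(w)$ and hence on $K$.

Write $a=\sum_{i\ge0}a_iz^i$. Let $A$ be generated by $w(q)$, the coefficients of the $G_a$, and the elements $a_0^{\pm1}$ and $h_a(q)^{-1}$ for $a\in\Sigma$. For $i\ge1$, the coefficient of $z^i$ in the equation $G_a(w(q)+z,a)=0$ shows that $h_a(q)a_i\in A[a_0,\ldots,a_{i-1}]$. By induction $a\in A[[z]]$, and $a$ is a unit there because $a_0$ is a unit of $A$.
\end{proof}

Next we represent fractions of differential operators by matrices. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$.

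\begin{lem}\label{lem: rep}
Let $A$ be a finitely generated subring of $k$, let $\ell$ be the quotient of $A$ by a maximal ideal, and let $p>0$ be the characteristic of the finite field $\ell$. Put $W=A[[z]][x;d/dz]$. Then the fractions $PQ^{-1}$, with $P,Q\in W$ and $Q$ monic, form a subring $B$ of $k((z))(x;d/dz)$, and there is a ring homomorphism
$$\rho:B\longrightarrow \operatorname{End}_{\ell(\xi^p)}\ell(\xi)\cong M_p(\ell(\xi^p))$$
with the following properties:
\begin{enumerate}
\item $\rho$ restricts on $A$ to the reduction map $A\to\ell$;
\item if $Q$ is monic and the leading coefficient of $P$ is a unit of $A[[z]]$, then $\rho(PQ^{-1})$ adds $\deg P-\deg Q$ to the degree of every nonzero element of $\ell(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P,Q\in W$ with $Q$ monic. By division with remainder, $W/QW$ is a finitely generated right module over the noetherian ring $A[[z]]$. Hence $Px^N-\sum_{i<N}Px^ir_i\in QW$ for some $N$ and some $r_i\in A[[z]]$. That is, $PQ'\in QW$ for a monic $Q'$. So the monic elements form a right Ore set, and $B$ is the corresponding localization of $W$.

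The operator $\partial=d/d\xi$ on $\ell(\xi)$ is $\ell(\xi^p)$-linear, and $\partial^p=0$, as one sees on the basis $1,\xi,\ldots,\xi^{p-1}$. Writing a bar for reduction, we set
$$\rho\Big(\sum_i\alpha_iz^i\Big)=\sum_i\overline{\alpha_i}\,(-\partial)^i,\qquad \rho(x)=\text{multiplication by }\xi .$$
Since $[\xi,-\partial]=1$, we have $[\rho(x),\rho(r)]=\rho(dr/dz)$ for all $r\in A[[z]]$. Thus $\rho$ defines a homomorphism on $W$ satisfying (1).

Now $\partial$ strictly lowers degrees. So $\rho(r)$ never raises degrees, and it preserves them when $r$ is a unit. Consequently, if $P\in W$ has a unit as its leading coefficient, then
$$\deg\big(\rho(P)v\big)=\deg P+\deg v\qquad\text{for }0\ne v\in\ell(\xi).$$
In particular, for monic $Q$ the matrix $\rho(Q)$ is injective, hence invertible. Therefore $\rho$ extends to $B$, and (2) follows from the displayed formula.
\end{proof}

Matrices of size exactly $p$ are useful for the following reason.

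\begin{lem}\label{lem: scalar}
Let $S$ and $T$ be $p\times p$ matrices over a field of characteristic $p$ with $[T,S]=1$. Then every matrix $M$ that commutes with $S$ and $T$ is scalar.
\end{lem}

\begin{proof}
We may assume that the field is algebraically closed. A nonzero eigenspace of $M$ is stable under $S$ and $T$. Taking the trace of $[T,S]=1$ on this eigenspace shows that its dimension is divisible by $p$, so it is the whole space.
\end{proof}

The last lemma is where the genus enters. It says that a line cannot map separably onto a reduction of a curve of positive genus.

\begin{lem}\label{lem: genus}
Suppose that $g(F)>0$, and let $s\in F\setminus k$. Then there are finitely generated subrings $A_0\subseteq k$ and $C\subseteq F$, with $A_0[s]\subseteq C$, that have the following property. If $\ell$ is a field and $\chi:C\to\ell(y)$ is a ring homomorphism with $\chi(A_0)\subseteq\ell$, then $d\chi(s)/dy=0$.
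\end{lem}

\begin{proof}
Let $f\,ds$ be a nonzero regular differential on the smooth projective curve of $F$. The open sets on which $s$ and $s^{-1}$ are regular are affine, and their coordinate rings are the integral closures of $k[s]$ and $k[s^{-1}]$ in $F$. Hence we can write $f\,ds$ in two ways as a finite sum,
\begin{equation}\label{eq: omega}
f\,ds=\sum_i b_i\,dc_i=\sum_j b_j'\,dc_j',
\end{equation}
with $b_i,c_i$ integral over $k[s]$ and $b_j',c_j'$ integral over $k[s^{-1}]$. These two equalities in $\Omega_{F/k}$ follow from finitely many instances of the defining relations
$$d(u+v)=du+dv,\qquad d(uv)=u\,dv+v\,du,\qquad d\alpha=0\quad(\alpha\in k).$$
We can therefore choose finitely generated subrings $A_0\subseteq k$ and $C\subseteq F$, with $A_0\subseteq C$, so large that $C$ contains $s^{\pm1}$, $f^{\pm1}$ and all $b_i,c_i,b_j',c_j'$, that \eqref{eq: omega} holds in $\Omega_{C/A_0}$, and that the equations of integral dependence have coefficients in $A_0[s]$ and $A_0[s^{-1}]$ respectively.

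Given $\chi$, apply the induced map $\Omega_{C/A_0}\to\Omega_{\ell(y)/\ell}$ to \eqref{eq: omega}. The local ring at any point of $\mathbb{P}^1_\ell$ contains $\chi(s)$ or $\chi(s)^{-1}$. Being integrally closed, it then contains all $\chi(b_i),\chi(c_i)$ or all $\chi(b_j'),\chi(c_j')$. So $\chi(f)\,d\chi(s)$ is regular everywhere on $\mathbb{P}^1_\ell$, and is therefore zero. Since $f$ is a unit of $C$, we get $d\chi(s)=0$.
\end{proof}

We now combine these four lemmas.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $g(F)=0$, then $F$ is a rational function field and embeds in $K$. So assume that $g(F)>0$, and identify $F(t;\mu)$ with its image in $K(x;\delta)$. Choose $w\in K$ with $\delta(w)\ne0$. Replacing $x$ by $\delta(w)^{-1}x$ and $\delta$ by $\delta(w)^{-1}\delta$, we may assume that $\delta(w)=1$.

Every element of $K(x;\delta)$ can be written as $PQ^{-1}$ with $P,Q\in K[x;\delta]$ and $Q$ monic. When polynomials in $K[x;\delta]$ are multiplied, degrees add and leading coefficients multiply. Hence $\deg(PQ^{-1})=\deg P-\deg Q$ is well defined, and $-\deg$ is a valuation on $K(x;\delta)$ with residue field $K$. The residue of an element $PQ^{-1}$ of degree zero is the leading coefficient of $P$. If all nonzero elements of $F$ have degree zero, then the residue map is a $k$-algebra embedding of $F$ in $K$, and we are done.

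Suppose instead that some nonzero $s\in F$ has degree $n\ne0$. Then $s\notin k$, so $F$ is separable algebraic over $k(s)$ and $\mu(s)\ne0$. After replacing $t$ by $\mu(s)^{-1}t$, we have
$$[t,s]=1\qquad\text{and}\qquad [t,F]\subseteq F.$$
Let $A_0$ and $C$ be given by Lemma \ref{lem: genus}. Write $s$, $t$ and a finite set of ring generators of $C$ as fractions $PQ^{-1}$ with monic denominators. Apply Lemma \ref{lem: series} to the nonzero coefficients of these numerators and denominators, and enlarge the resulting ring $A$ so that it contains $A_0$ and $1/n$. Choose any maximal ideal of $A$, and let $\ell$, $p$, $B$ and $\rho$ be as in Lemma \ref{lem: rep}. Then $p\nmid n$, and under the inclusion $K(x;\delta)\subseteq k((z))(x;d/dz)$ the ring $B$ contains $C$ and $t$. Put $y=\xi^p$.

Let $c\in C$. The element $[t,c]$ lies in $F$ and so commutes with $c$, which gives
$$[t,c^p]=p\,c^{p-1}[t,c]\in pB.$$
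Thus $\rho(c)^p$ commutes with $\rho(t)$, as well as with $\rho(s)$. By Lemma \ref{lem: scalar} it is a scalar $\chi(c)\in\ell(y)$. As $\rho(C)$ is a commutative ring of characteristic $p$, the map $\chi:C\to\ell(y)$ is a ring homomorphism, and $\chi(A_0)\subseteq\ell$ by Lemma \ref{lem: rep}(1). Lemma \ref{lem: genus} now gives $d\chi(s)/dy=0$.

On the other hand, Lemma \ref{lem: rep}(2) shows that $\chi(s)=\rho(s)^p(1)$ has degree $pn$ in $\xi$, and so has degree $n$ in $y$. Since $p\nmid n$, its derivative with respect to $y$ is nonzero. This contradiction completes the proof.
\end{proof}

\section{Further remarks on embeddings}

The element $t$ was used only to make the matrices $\rho(c)^p$ scalar, but it cannot be dispensed with. Dixmier \cite{Dix} found commuting elements of the first Weyl algebra that generate a function field of genus one. So $K(x;\delta)$ can contain a subfield of positive genus even when $K$ is rational.

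Theorem \ref{thm: main} determines exactly when an embedding exists. For a smooth irreducible projective curve $X$ over $k$, write $D(X)$ for $k(X)(t;\mu)$. This does not depend on the nonzero derivation $\mu$, since any two such derivations are proportional over $k(X)$.

\begin{prop}
Let $X$ and $Y$ be smooth irreducible projective curves over $k$. Then $D(X)$ embeds in $D(Y)$ if and only if there is a surjective morphism $Y\to X$.
\end{prop}

\begin{proof}
Surjective morphisms $Y\to X$ correspond to embeddings $k(X)\subseteq k(Y)$, so necessity is Theorem \ref{thm: main}. Conversely, given such an embedding, $\mu$ extends to a derivation of the finite separable extension $k(Y)$, and then $k(X)(t;\mu)\subseteq k(Y)(t;\mu)$.
\end{proof}

Bell, Ingalls and Ramkumar \cite[Question 2]{BIR} ask for more, namely that the morphism can be chosen to have the same degree as the embedding. Here the degree of the embedding is the dimension of $D(Y)$ over $D(X)$, which is the same on the left and on the right by work of Lauritzen and Thomsen \cite{LT}. We do not settle this question, but in positive genus our proof provides a natural candidate for the morphism.

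\begin{quest}
Suppose that $X$ has positive genus and that $D(X)\subseteq D(Y)$. Does the morphism $Y\to X$ defined by the residue map have degree equal to the dimension of $D(Y)$ over $D(X)$?
\end{quest}

\end{document}
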